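\documentclass[aps,reprint,prl]{revtex4-1}
\usepackage{bm,amssymb,amsmath}
\newcommand{\E}{\mathbb E}
\newcommand{\x}{\bm x}
\newcommand{\y}{\bm y}
\newcommand{\A}{\bm A}
\newcommand{\J}{\bm J}
\newcommand{\M}{\bm M}
\newcommand{\F}{\bm F}
\newcommand{\h}{\bm h}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Typical Equilibria and Dynamical Resilience in Large Complex Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study May's random model extended by Gaussian interactions of all orders. From the mean number of fixed points, Belga Fedeli, Fyodorov and Ipsen deduced that a stable origin is the only fixed point within a radius $r_*$, and conjectured that $r_*$ measures the displacement from which the system recovers. We prove results for typical realisations and for the dynamics itself. In an explicit parameter range the gap is strictly wider than $r_*$. For polynomial interactions far from the tipping point it is exactly $r_*$, and in every model we find the typical growth rate of the number of fixed points beyond an explicit radius. Recovery from a typical displacement has a sharp threshold $r_d$, which always exceeds $r_*$. This threshold vanishes at the tipping point if and only if quadratic or cubic interactions are present. Near that point, a suitably directed displacement much smaller than $r_*$ suffices to expel the system.
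\end{abstract}

\maketitle

Whether a large system of interacting components returns to equilibrium after a disturbance is usually decided by linearising its equations of motion. May~\cite{May} took the linearisation to be random,
\begin{equation}
\frac{d\x}{dt}=-\mu\x+\sigma_1\J\x ,
\end{equation}
where $\x\in\mathbb R^N$ and $\J$ has independent centred entries of variance $1/N$. For large $N$ the origin is stable when $\mu>\sigma_1$ and unstable when $\mu<\sigma_1$. The value $\mu=\sigma_1$ is the `tipping point'.

A linear model cannot say how large a disturbance may be. That question leads to systems
\begin{equation}\label{model}
\frac{d\x}{dt}=-\mu\x+\bm f(\x)
\end{equation}
with a random nonlinear field $\bm f$. For translation-invariant Gaussian fields, the mean number of fixed points was found in~\cite{FK,BFK}. Belga Fedeli, Fyodorov and Ipsen~\cite{BFI} instead kept May's fixed point and added all higher Taylor terms. They showed that the mean number of other fixed points in a ball is exponentially small below a radius $r_*$ and exponentially large above it. They also proposed, as a speculation, that $r_*$ separates the displacements which decay from those which may not.

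Two questions are left open by this result. First, a mean can be dominated by rare samples, so it neither locates the gap nor shows that it closes. Typical counts have since been computed by the replica method for several non-reciprocal models~\cite{RRBBT,FPRU,Pacco,LLR}. Rigorous results, based on the second moment method~\cite{Subag17}, cover fields on the sphere~\cite{Kivimae} and centred polynomial systems without linear terms~\cite{Subag23}. They do not cover the present model, whose linear term correlates the Jacobians even at orthogonal points. Second, fixed points need not govern trajectories. Mean-field calculations have found chaotic attractors whose properties differ from those of the equilibria~\cite{FPRU}; see also~\cite{Pacco} for confined models with a gap. We know of no determination of the basin of attraction in the model of~\cite{BFI}.

In this letter we address both questions. All statements are proved in the Supplemental Material. The field is
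\begin{equation}
f_n(\x)=\frac1{\sqrt N}\sum_{k\ge1}\sigma_k\sum_{i_1,\dots,i_k}\xi_{n,i_1,\dots,i_k}x_{i_1}\cdots x_{i_k},
\end{equation}
with $\sigma_k\ge0$ and independent standard Gaussian $\xi_\bullet$. We choose the unit of time so that $\sigma_1=1$ and write $\bm f(\x)=\J\x+\h(\x)$. Then $\E[f_n(\x)f_m(\y)]=\delta_{nm}C(\x^T\y)/N$, where
\begin{equation}
C(u)=u+H(u),\qquad H(u)=\sum_{k\ge p}\sigma_k^2u^k .
\end{equation}
Here $p\ge2$ is the lowest nonlinear order, so $\sigma_p>0$. We assume that $C$ has radius of convergence $R^2\in(0,\infty]$ and that $C(u)/u\to\infty$ as $u\to R^2$. The system is defined for $|\x|<R$.

We fix $\mu=1+\eps>1$ and let $N\to\infty$; limits in $\eps$ are taken afterwards. `With high probability' (w.h.p.) means with probability tending to one. We write $a\asymp b$ if $a/b$ stays between positive constants that depend only on the $\sigma_k$.

Let $\mathcal N(r)$ be the number of fixed points with $|\x|<r$, and define $r_-<r_+$ by $C'(r_-^2)=\mu^2$ and $C(r_+^2)=\mu^2r_+^2$. For $r>r_-$, the mean $\E[\mathcal N(r)]-1$ is of exponential order $e^{NL(r^2)/2}$, where~\cite{BFI}
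\begin{equation}\label{L}
L(u)=\log\frac{uC'}{C}+\frac{\mu^2}{C'}-\frac{\mu^2u}{C}.
\end{equation}
We omit the argument $u$ of $C$, $H$ and their derivatives. The radius $r_*\in(r_-,r_+)$ is the zero of $L(r^2)$.

To state our results on fixed points, we write $L(u)=\Gamma(u/H)-\Gamma(1/H')$ with
\begin{equation}
\Gamma(y)=1-\log\Big(1+\frac1y\Big)-\frac{\mu^2y}{1+y}.
\end{equation}
This function is strictly concave below, and strictly convex above, the point
\begin{equation}
y_c=\frac{3+\sqrt{1+8\mu^2}}{4(\mu^2-1)}.
\end{equation}
Let $\Gamma_\sharp$ equal $\Gamma$ up to $y_c$ and follow the tangent at $y_c$ afterwards. Put
\begin{equation}
L_\sharp(u)=\Gamma_\sharp(u/H)-\Gamma(1/H')\le L(u),
\end{equation}
and let $r_\sharp$ be the first zero of $L_\sharp(r^2)$ beyond $r_-$. For $u=r^2$ and $0<\rho<1$ we also set
\begin{equation}\label{Omega}
\gamma=\frac{C(\rho u)}{C(u)},\quad
\lambda=\frac{1-\gamma^2}{1-\rho^2},\quad
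\Omega=\frac{\rho+\gamma}{2\gamma}\,\frac{\lambda\log\lambda}{\lambda-1}.
\end{equation}

\begin{itemize}
\item[(\textit{i})] If $r<r_\sharp$, then $\mathcal N(r)=1$ w.h.p. We have $r_*\le r_\sharp<r_+$, and $r_\sharp>r_*$ exactly when $r_*^2/H(r_*^2)>y_c$. This holds for all small $\eps$ if $\sigma_2=0$ or $3\sigma_3^2>4\sigma_2^4$.

\item[(\textit{ii})] We have the convergence in probability
\begin{equation}
\frac1N\log\mathcal N(r)\to\frac12L(r^2)>0
\end{equation}
whenever
\begin{equation}\label{cond}
\frac{\mu^2r^2}{C(r^2)}<\inf_{0<\rho<1}\Omega(\rho).
\end{equation}
Condition~\eqref{cond} holds for every $r\in[r_+,R)$. If $C$ is a polynomial and $\mu$ is large enough, it holds for every $r>r_*$.
\end{itemize}

In every model, the distance to the nearest other fixed point therefore lies asymptotically in $[r_\sharp,r_+]$. Since $r_\pm\asymp\eps^{1/(2p-2)}$ for small $\eps$, the gap of a typical sample does close at the tipping point. In the last case of (\textit{ii}), the gap is exactly $r_*$. For $r_*<r<r_\sharp$, by contrast, the mean count is exponentially large although a typical sample has only the origin.

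Both statements come from freezing $\J$ before counting. The point $y_c$ marks a condensation on the lowest singular vectors of $\J-\mu$, of the kind known from the spherical spin glass~\cite{KTJ}. Conditioning on part of the disorder has been used for spin glasses in~\cite{HMP,KM}. In (\textit{ii}) we also weight each fixed point by its inverse Jacobian determinant, which removes all determinants from the second moment.

We now turn to trajectories. We say that a displacement $\x(0)$ is \emph{absorbed} if w.h.p.\ $\x(t)$ stays in some $N$-independent ball of radius less than $R$ and converges to the origin. We say that it \emph{escapes} if for every $R'<R$ there is an $N$-independent time by which $|\x(t)|$ has exceeded $R'$ w.h.p.

Let $\x(0)$ be independent of the couplings, with $|\x(0)|=r$. We show that $\x(t)^T\x(s)$ converges to the solution of
\begin{equation}\label{goursat}
(\partial_t+\mu)(\partial_s+\mu)\,q=C(q)
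\end{equation}
with $q(t,0)=q(0,t)=r^2e^{-\mu t}$. Such equations are familiar from dynamical mean-field theory~\cite{SCS,CKLP,FPRU}; see~\cite{BG} for rigorous work on pairwise couplings. Our concern is the threshold of the initial value problem. Define
\begin{align}
r_d&=\sup\{r<R:\ \textstyle\sup_{t,s\ge0}q(t,s)<R^2\},\\
r_e&=\sup\{r<R:\ \textstyle2\int_0^{r^2}C(u)\,du\le\mu^2r^4\}.
\end{align}

\begin{itemize}
\item[(\textit{iii})] A displacement of length $r$, independent of the couplings, is absorbed if $r<r_d$ and escapes if $r_d<r<R$. For every $\mu>1$,
\begin{equation}
r_*<r_+<r_e\le r_d<\infty .
\end{equation}

\item[(\textit{iv})] As $\eps\to0$,
\begin{equation}\label{fujita}
r_d\asymp\begin{cases}\eps^{1/4},&p=2,\\ (\log\frac1\eps)^{-1/4},&p=3,\\ 1,&p\ge4.\end{cases}
\end{equation}

\item[(\textit{v})] There are constants $c,c'>0$ such that the following holds for small $\eps$. Allow $\x(0)$ to depend on $\J$ but not on $\h$. Every such displacement of length $r\le c\,\eps^{p/(2p-2)}$ is absorbed, while for each $r\in[c'\eps^{p/(2p-2)},R)$ there is one that escapes. Moreover, w.h.p.\ the basin of attraction contains the whole ball of radius $c\,\eps^{(p+2)/(2p-2)}$.
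\end{itemize}

To interpret these results, note first that (\textit{iii}) proves the resilience expected in~\cite{BFI} and extends it to a strictly larger radius. For $r_+<r<r_d$, a typical trajectory starts outside a ball containing exponentially many fixed points and still reaches the origin. By (\textit{iv}), the ratio $r_d/r_*$ diverges at the tipping point in every model.

The three cases in~\eqref{fujita} have a simple origin. In the variables $\tau=(t+s)/2$ and $\theta=t-s$, Eq.~\eqref{goursat} is the damped wave equation
\begin{equation}
\tfrac14q_{\tau\tau}+\mu q_\tau=q_{\theta\theta}-(\mu^2-1)q+H(q).
\end{equation}
At $\mu=1$, diffusion in $\theta$ competes with the source $q^p$. In one dimension the borderline is Fujita's exponent $p=3$~\cite{Fujita,TY}. Thus a system without quadratic and cubic couplings absorbs typical displacements of order one all the way to the tipping point, although its gap closes. The size of the random shocks it survives gives no warning of the transition.

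Statement (\textit{v}) shows the opposite side: a displacement of order $\sqrt\eps\,r_*$ can expel the system. The mechanism is transient amplification by a non-normal matrix, known in hydrodynamics~\cite{TTRD} and in the linear May model~\cite{Grela}. Near the tipping point, $r_*$ therefore underestimates the typical resilience and overestimates the worst-case resilience, each by a diverging factor.

Several questions remain open. We have not located the gap within $[r_\sharp,r_+]$ for all parameters. For displacements tuned to all the couplings, (\textit{v}) only places the critical exponent between $p/(2p-2)$ and $(p+2)/(2p-2)$. We also do not follow escaping trajectories for times that grow with $N$, or treat non-Gaussian couplings.

\begin{thebibliography}{99}
\bibitem{May} R. M. May, Nature \textbf{238}, 413 (1972).
\bibitem{FK} Y. V. Fyodorov and B. A. Khoruzhenko, PNAS \textbf{113}, 6827 (2016).
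\bibitem{BFK} G. Ben Arous, Y. V. Fyodorov, and B. A. Khoruzhenko, PNAS \textbf{118}, e2023719118 (2021).
\bibitem{BFI} S. Belga Fedeli, Y. V. Fyodorov, and J. R. Ipsen, Phys. Rev. E \textbf{103}, 022201 (2021); arXiv:2008.04622.
\bibitem{RRBBT} V. Ros, F. Roy, G. Biroli, G. Bunin, and A. M. Turner, Phys. Rev. Lett. \textbf{130}, 257401 (2023).
\bibitem{FPRU} S. J. Fournier, A. Pacco, V. Ros, and P. Urbani, arXiv:2503.20908.
\bibitem{Pacco} A. Pacco, arXiv:2510.23138.
\bibitem{LLR} B. Lacroix-A-Chez-Toine, P. Le Doussal, and V. Ros, arXiv:2611.08324.
\bibitem{Subag17} E. Subag, Ann. Probab. \textbf{45}, 3385 (2017).
\bibitem{Kivimae} P. Kivimae, Commun. Math. Phys. \textbf{405}, 289 (2024).
\bibitem{Subag23} E. Subag, arXiv:2303.11924.
\bibitem{KTJ} J. M. Kosterlitz, D. J. Thouless, and R. C. Jones, Phys. Rev. Lett. \textbf{36}, 1217 (1976).
\bibitem{HMP} B. Huang, A. Montanari, and H. T. Pham, arXiv:2404.15651.
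\bibitem{KM} P. Kivimae and B. McKenna, arXiv:2610.23823; W.-K. Chen, T.-L. Lu, and A. Sen, arXiv:2610.23701.
\bibitem{SCS} H. Sompolinsky, A. Crisanti, and H. J. Sommers, Phys. Rev. Lett. \textbf{61}, 259 (1988).
\bibitem{CKLP} L. F. Cugliandolo, J. Kurchan, P. Le Doussal, and L. Peliti, Phys. Rev. Lett. \textbf{78}, 350 (1997).
\bibitem{BG} G. Ben Arous and A. Guionnet, Probab. Theory Relat. Fields \textbf{102}, 455 (1995).
\bibitem{Fujita} H. Fujita, J. Fac. Sci. Univ. Tokyo Sect. I \textbf{13}, 109 (1966); K. Hayakawa, Proc. Japan Acad. \textbf{49}, 503 (1973).
\bibitem{TY} G. Todorova and B. Yordanov, J. Differ. Equ. \textbf{174}, 464 (2001).
\bibitem{TTRD} L. N. Trefethen, A. E. Trefethen, S. C. Reddy, and T. A. Driscoll, Science \textbf{261}, 578 (1993).
\bibitem{Grela} J. Grela, Phys. Rev. E \textbf{96}, 022316 (2017).
\bibitem{Schultz} H. Schultz, Probab. Theory Relat. Fields \textbf{131}, 261 (2005).
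\bibitem{Larsen} F. Larsen, J. Operator Theory \textbf{47}, 197 (2002).
\bibitem{HKS} U. Haagerup, T. Kemp, and R. Speicher, arXiv:0811.3125, Sec.~2.
\bibitem{BC} C. Bordenave and D. Chafa\"{\i}, Probab. Surv. \textbf{9}, 1 (2012).
\bibitem{SST} A. Sankar, D. A. Spielman, and S.-H. Teng, SIAM J. Matrix Anal. Appl. \textbf{28}, 446 (2006).
\bibitem{AW} J.-M. Aza\"{\i}s and M. Wschebor, \emph{Level Sets and Extrema of Random Processes and Fields} (Wiley, 2009), Ch.~6.
\bibitem{CM} J. T. Chalker and B. Mehlig, Phys. Rev. Lett. \textbf{81}, 3367 (1998).
\bibitem{Bolthausen} E. Bolthausen, Commun. Math. Phys. \textbf{325}, 333 (2014).
\end{thebibliography}

\clearpage
\onecolumngrid
\begin{center}
\textbf{\large Supplemental Material for\\ ``Typical Equilibria and Dynamical Resilience in Large Complex Systems''}
\end{center}
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

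\section{Estimates for the random vector field}

This section collects the published results we use and shows that a small ball is attracted to the origin. Write $\A=\J-\mu$ and $\F(\x)=\A\x+\h(\x)$. The letters $c,c'$ denote positive constants, independent of $N$, which may change from line to line. Limits of random quantities, including terms $o(1)$, are in probability.

\begin{itemize}
\item[(a)] The normalised trace and the norm of a polynomial in $\J,\J^T$ converge to those of the same polynomial in a circular element $\mathsf c$ and its adjoint~\cite{Schultz}. The trace of a word in $\mathsf c,\mathsf c^*$ is the number of noncrossing pairings that match each $\mathsf c$ with a $\mathsf c^*$. Also $\|\mathsf c^n\|^2=(n+1)^{n+1}/n^n\le e(n+1)$~\cite{Larsen}.

\item[(b)] The $R$-transform of $|\mu-\mathsf c|^2$ is $(1-w)^{-1}+\mu^2(1-w)^{-2}$, and this determines its spectrum~\cite{HKS}. We use this result, together with (a), in the following form. Let
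\[
z(y)=\Gamma'(y)=\frac1{y(1+y)}-\frac{\mu^2}{(1+y)^2},\qquad
\ell_N(z)=\frac1N\log\det(\A^T\A+z).
\]
The least eigenvalue of $\A^T\A$ tends to $-z(y_c)>0$. On closed half-lines in $(z(y_c),\infty)$, $\ell_N$ converges uniformly to a concave function $\ell$, and $\ell'(z(y))=y$ for $0<y<y_c$.

\item[(c)] For fixed $0\le w<1$, $N^{-1}\log|\det(\J-w)|\to(w^2-1)/2$; see~\cite{BC}. If an $n\times n$ matrix has independent Gaussian entries of variance $v$ and arbitrary means, its least singular value is below $\delta$ with probability at most $2.35\,\delta\sqrt{n/v}$~\cite{SST}.

\item[(d)] For a smooth Gaussian field $\F$ with nondegenerate values, and a nonnegative lower semicontinuous weight $w$, the Kac--Rice formula reads
\[
\E\sum_{\F(\x)=0}w(\x)=\int d\x\,P(\x)\,\E\big[w(\x)\,|\det\nabla\F(\x)|\ \big|\ \F(\x)=0\big].
\]
Here $P(\x)$ is the density of $\F(\x)$ at zero. The analogous formula holds for pairs of zeros~\cite{AW}.
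\end{itemize}

From (b) we get
\begin{equation}\label{legendre}
yz(y)-\ell(z(y))=\Gamma(y),\qquad 0<y<y_c ,
\end{equation}
since both sides have derivative $z(y)$ and their difference vanishes as $y\to0$. The only zero of $z$ is $y_0=1/(\mu^2-1)<y_c$. It is the unique maximum of $\Gamma_\sharp$.

\emph{Size of the nonlinear terms.} For unit vectors,
$|\bm u_0\otimes\dots\otimes\bm u_k-\bm v_0\otimes\dots\otimes\bm v_k|^2\le\sum_i|\bm u_i-\bm v_i|^2$.
By the Sudakov--Fernique inequality, the $k$-linear map with coefficients $\xi_{n,i_1,\dots,i_k}/\sqrt N$ has expected norm at most $k+1$. By Gaussian concentration, its norm exceeds $3k$ with probability at most $e^{-Nk^2/2}$. These probabilities have sum $o(1)$. Hence w.h.p.\ $\h$ and its first two derivatives are bounded independently of $N$ on each ball of radius $R'<R$. With $R_0=\min(1,R/2)$, there is also a constant $\beta$ such that w.h.p.
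\begin{equation}
|\h(\x)|\le\beta|\x|^p\quad(|\x|\le R_0),\qquad H(u)\le\beta u^p\quad(0\le u\le R_0^2).
\end{equation}

\emph{The inner ball.} Let $\pi_n(t)=e^{-t}t^n/n!$. By (a) and Jensen's inequality, uniformly on bounded time intervals,
\[
\|e^{t\A}\|\le e^{-\eps t}\sum_n\pi_n(t)\|\J^n\|\le e^{-\eps t}\sqrt{e(1+t)}+o(1).
\]
Choose $t_1$ with $e(1+t_1)<e^{\eps t_1}$, so that $\|e^{t_1\A}\|\le e^{-\eps t_1/2}$ w.h.p. The semigroup property then gives, w.h.p.,
\begin{equation}\label{semigroup}
\|e^{t\A}\|\le Be^{-\eps t/2}\quad\text{for all }t\ge0,\qquad B=2\sqrt{1+1/\eps}.
\end{equation}
Put $r_0=(2B)^{-1}\min\{R_0,(\eps/8B\beta)^{1/(p-1)}\}$ and let $|\x(0)|\le r_0$. We use
\begin{equation}\label{duhamel}
\x(t)=e^{t\A}\x(0)+\int_0^te^{(t-a)\A}\h(\x(a))\,da .
\end{equation}
If $e^{\eps a/2}|\x(a)|\le2B|\x(0)|$ for $a\le t$, then
\[
e^{\eps t/2}|\x(t)|\le B|\x(0)|+\frac{2B\beta}{\eps}\big(2B|\x(0)|\big)^p\le\frac32B|\x(0)|.
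\]
By continuity the bound holds for all times. So w.h.p.\ the whole ball of radius $r_0$ is attracted to the origin. For small $\eps$ we have $r_0\asymp\eps^{(p+2)/(2p-2)}$, which is the last claim of (\textit{v}).

\section{Evaluation of the conditional density of fixed points}

Here we prove (\textit{i}) and the upper bound in (\textit{ii}). The inner ball contains no fixed point except the origin, so we may restrict $u=|\x|^2$ to a compact subinterval of $(0,R^2)$. All estimates are uniform on this interval, and all expectations are conditional on $\J$.

The density of $\F(\x)$ at zero is
\begin{equation}
P_J(\x)=\Big(\frac N{2\pi H}\Big)^{N/2}e^{-N|\A\x|^2/2H}.
\end{equation}
Let $\hat\x=\x/|\x|$. Gaussian regression gives the law of $\M=\nabla\F(\x)$ conditional on $\F(\x)=0$:
\begin{itemize}
\item On $\x^\perp$, $\M$ agrees with $\M'=\A+\sqrt{H'}\,\tilde\J$, where $\tilde\J$ is an independent copy of $\J$.
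\item The column $\M\hat\x$ is Gaussian and independent of $\tilde\J$. Its mean is $(1-uH'/H)\A\hat\x$, and its entries are independent with variance $(H'+uH''-uH'^2/H)/N$.
\end{itemize}

\emph{The determinant.} Let $V$ be the $(N-1)$-volume of the image under $\M$ of a unit cube in $\x^\perp$. Then $|\det\M|\le|\M\hat\x|\,V$. Given $\M'$ on $\x^\perp$, the component of $\M'\hat\x$ normal to this image has variance $H'/N$. Hence $\E(\det\M')^2\ge(H'/N)\,\E V^2$, and
\[
\E|\det\M|\le c'\big(N\,\E(\det\M')^2\big)^{1/2}.
\]
By orthogonal invariance of $\tilde\J$, we may replace $\A$ in $\M'$ by the diagonal matrix of its singular values. Expand the determinant in principal minors of $\tilde\J$. These are orthogonal in $L^2$, and a minor of size $k$ has second moment $k!/N^k$. With $e_j$ the elementary symmetric polynomials of the eigenvalues,
\[
\E(\det\M')^2=\sum_kk!\Big(\frac{H'}N\Big)^ke_{N-k}(\A^T\A)
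=\frac N{H'}\int_0^\infty e^{N(\ell_N(z)-z/H')}dz\le e^{-N(\Gamma(y_1)+o(1))},
\]
where $y_1=\min(1/H',y_0)$. In the last step we used~\eqref{legendre} and the fact that $\ell(z)-z/H'$ is maximal on $[0,\infty)$ at $z(y_1)$.

\emph{The spherical integral.} Let $z=z(y)$ with $y<y_c$. The function $\exp[-N\x^T(\A^T\A+z)\x/2H]$, with $H=H(u)$ held fixed, decreases along rays. Its integral over the sphere $|\x|^2=u$ is thus at most $N/\sqrt u$ times its integral over $\mathbb R^N$. Therefore
\[
\int_{|\x|^2=u}P_J\le\frac N{\sqrt u}\exp\frac N2\Big[\frac{zu}H-\ell_N(z)\Big]
=\exp\frac N2\Big[\Gamma(y)+\Gamma'(y)\Big(\frac uH-y\Big)+o(1)\Big].
\]
Take $y=\min(u/H,y_c-\eta)$ and let $\eta\to0$. By (d), the conditional radial density of fixed points is at most
\begin{equation}\label{radial}
\exp\frac N2\big[\Gamma_\sharp(u/H)-\Gamma(y_1)+o(1)\big].
\end{equation}

\emph{The gap.} For $u\le r_-^2$ we have $u/H>1/H'\ge y_0=y_1$, so the exponent in~\eqref{radial} is negative. For $u\ge r_-^2$ it equals $L_\sharp(u)$. Markov's inequality gives $\mathcal N(r)=1$ w.h.p.\ for $r<r_\sharp$.

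We have $L_\sharp\le L$, with strict inequality exactly when $u/H>y_c$. This gives $r_\sharp\ge r_*$ and the criterion for $r_\sharp>r_*$. At $u=r_+^2$ we have $u/H=y_0$, so $L_\sharp=L>0$ and $r_\sharp<r_+$.

Now put $\kappa=C/u$, $\alpha=\mu^2/\kappa$ and $\zeta=1-C/(uC')$. The sign of $\Gamma''(y)$ is that of $2\mu^2y^2-(1+y)(1+2y)$. Hence
\begin{equation}\label{criterion}
\frac uH\gtrless y_c\iff\alpha\gtrless\frac{1+\kappa}2,\qquad\text{and}\qquad L=-\log(1-\zeta)-\alpha\zeta .
\end{equation}
At $u=r_*^2$, which tends to zero with $\eps$, we have $\alpha=-\zeta^{-1}\log(1-\zeta)=1+\zeta/2+\zeta^2/3+O(\zeta^3)$. Since $\zeta=\sigma_2^2u+2(\sigma_3^2-\sigma_2^4)u^2+O(u^3)$,
\[
\alpha-\frac{1+\kappa}2=\frac{3\sigma_3^2-4\sigma_2^4}6\,u^2+O(u^3).
\]
If $p\ge3$, then $\zeta\sim(p-1)\sigma_p^2u^{p-1}$, and the same difference is asymptotic to $\frac12(p-2)\sigma_p^2u^{p-1}>0$. This proves (\textit{i}).

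Finally, $\zeta$ increases and $\alpha$ decreases with $u$, and $\partial L/\partial\zeta=(C'-\mu^2)/\kappa$. So $L$ increases for $u\ge r_-^2$. For $r>r_*$, the bound~\eqref{radial} then yields $\mathcal N(r)\le e^{N(L(r^2)/2+o(1))}$.

\section{Typical number of fixed points}

This section completes the proof of (\textit{ii}). Fix $u=r^2$ and write $\psi(\lambda)=\lambda\log\lambda/(\lambda-1)$. This function is increasing, and $1<\psi(\lambda)<\lambda$ for $\lambda>1$.

\emph{The condition.} The function $\Omega$ extends continuously to $[0,1]$, with $\Omega(0)=(1+\kappa)/2$ and $\Omega(1)=\psi(uC'/C)$. By~\eqref{criterion}, $\alpha<\Omega(0)$ means $u/H<y_c$. Likewise $\alpha<\Omega(1)$ means $L(u)>0$; this forces $\mu^2<C'$ and is equivalent to $r>r_*$. Condition~\eqref{cond} implies all of these.

Since $\gamma<\rho$ on $(0,1)$, we have $\Omega>1$ on $[0,1]$. So~\eqref{cond} holds when $\alpha\le1$, that is, for $r\ge r_+$.

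Let $C$ be a polynomial of degree $d$. As $u\to\infty$, $1/\Omega$ converges in $C^1[0,1]$ to its value for $\gamma=\rho^d$. For this limit, the inequality of arithmetic and geometric means gives $\lambda=\sum_{k<d}\rho^{2k}\ge d\rho^{d-1}$ and $(\rho+\gamma)/2\gamma\ge\rho^{(1-d)/2}$. Hence
\[
\Omega(\rho)\ge\sqrt d\,\frac{\psi(\lambda)}{\sqrt\lambda}=\sqrt d\,\frac w{\sinh w},\qquad w=\tfrac12\log\lambda,
\]
with equality at $\rho=1$. The right side decreases strictly in $\rho$ and has nonzero slope at $1$. So the limit of $1/\Omega$ has its unique maximum at $\rho=1$, with positive slope there. This property survives small $C^1$ perturbations. For large $u$, condition~\eqref{cond} therefore reduces to $\alpha<\Omega(1)$, that is, to $r>r_*$. As $r_*\to\infty$ with $\mu$, it holds for all $r>r_*$ once $\mu$ is large.

It remains to prove the lower bound on $\mathcal N(r)$ under~\eqref{cond}.

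\emph{A thin shell.} Let $S=\{u-N^{-20}<|\x|^2<u\}$. Since $u/H<y_c$, w.h.p.\ there is $z_N$ with $\ell_N'(z_N)=u/H$, and $z_N\to z(u/H)$. Let $g$ be the centred Gaussian density with covariance $(H/N)(\A^T\A+z_N)^{-1}$. On $S$,
\[
P_J(\x)=(1+o(1))\,g(\x)\exp\frac N2\Big[\frac{z_Nu}H-\ell_N(z_N)\Big].
\]
Under $g$, $|\x|^2$ has mean $u$ and is a sum of $N$ independent $\chi^2_1$ variables with weights of order $1/N$. The local central limit theorem gives $g(S)\ge cN^{1/2-20}$.

Every point of $S$ has a coordinate of modulus greater than $1/N$. By the symmetry $\x\to-\x$, there is an index $i$, depending on $\J$, such that $D=S\cap\{x_i>1/N\}$ has $g(D)\ge N^{-21}$. Consequently
\begin{equation}\label{W}
W:=\int_DP_J=e^{N(\Gamma(u/H)/2+o(1))},\qquad
\nu:=\frac{P_J1_D}W\le2N^{21}g .
\end{equation}

\emph{A weighted count.} Fix $0<\eta<L(u)/2$ and put $\Delta=e^{-N(\Gamma(1/H')/2+\eta)}$. Call a point $\x$ \emph{good} if $\M=\nabla\F(\x)$ satisfies
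\[
\|\M^{-1}\|<N^3,\qquad|\det\M|>\Delta,\qquad\text{and}\qquad\sup_{|\y|\le r}\|\nabla^2\F(\y)\|<\sqrt N .
\]
Given $\J$ and $\F(\x)=0$, the point $\x$ is good with probability $1-o(1)$, uniformly in $\x\in S$. We check the three requirements using the conditional law of the previous section.
\begin{itemize}
\item Since $uH'/H\ge2$, the length $|\M\hat\x|$ is w.h.p.\ bounded below, and $\|\M\|$ is bounded. Condition on $\M\hat\x$. In orthonormal bases beginning with $\hat\x$ and $\M\hat\x/|\M\hat\x|$, the matrix $\M$ is block triangular. By (c), its block of size $N-1$ has least singular value above $N^{-2}$ w.h.p. Thus $\|\M^{-1}\|\le c'N^2$.

\item We have $|\det\M|\ge V/\|\M^{-1}\|\ge N^{-3}|\det\M'|/\|\M'\|$. Up to $o(1)$ in total variation, the law of $\M'$ given $\J$ is the same for all $\x\in S$. Its average over $\J$ is the law of $\sqrt{C'}\J-\mu$. Since $\mu^2<C'$, (c) gives $N^{-1}\log|\det\M'|\to-\Gamma(1/H')/2$.

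\item Conditioning adds the function $-\F(\x)H(\x^T\y)/H(|\x|^2)$ to the unconditioned field $\h(\y)$. Its second derivative in $\y$ is bounded w.h.p.
\end{itemize}

Let $Z$ be the sum of $1/|\det\nabla\F(\x)|$ over the good zeros in $D$. By (d), $\E[Z|\J]=(1-o(1))W$. By Taylor's formula, distinct good zeros are at least $N^{-4}$ apart. Also $|\x+\y|>2/N$ for $\x,\y\in D$. In the formula for pairs the weights cancel the determinants, so
\begin{equation}\label{second}
\E[Z^2|\J]\le\frac W\Delta+\iint_{\x,\y\in D,\ |\x\pm\y|\ge N^{-4}}P_J(\x,\y)\,d\x\,d\y .
\end{equation}
Here $P_J(\x,\y)$ is the conditional density of $(\F(\x),\F(\y))$ at zero. The first term is $o(W^2)$, because $W\Delta=e^{N(L(u)/2-\eta+o(1))}$.

Let $\rho=\hat\x^T\hat\y$. On the domain of integration $1-\rho^2\ge cN^{-8}$. The $2\times2$ correlation matrices below thus have inverses of norm $O(N^8)$, and replacing $|\x|^2$ and $|\y|^2$ by $u$ changes the densities by a factor $1+o(1)$. We split the integral at $|\rho|=\delta$, for a small fixed $\delta\le1/2$.

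\emph{Nearly orthogonal pairs.} Given $\J$, the correlation between $F_n(\x)$ and $F_n(\y)$ is $\chi=H(\rho u)/H(u)$, and $|\chi|\le\rho^2$. Put $\rho'=(\A\x)^T\A\y$ and $m=|\rho|+|\rho'|$. For $|\rho|<\delta$,
\[
\frac{P_J(\x,\y)}{P_J(\x)P_J(\y)}\le(1-\chi^2)^{-N/2}\exp\frac{N\chi\rho'}{H(1-\chi^2)}
\le\exp\big[c'Nm^2\min(\delta,m)\big].
\]
For fixed $\x\in S$ and $\y$ drawn from $g$, both $\x^T\y$ and $\rho'$ are centred Gaussians of variance $O(1/N)$. By~\eqref{W}, $\nu\otimes\nu(m>w)\le16N^{42}e^{-cNw^2}$. The constants $c,c'$ do not depend on $\delta$, and we choose $\delta<c/2c'$.

On $m\le N^{-2/5}$ the ratio of densities is at most $1+o(1)$. By the tail bound, its $\nu\otimes\nu$-integral over $m>N^{-2/5}$ is $o(1)$. These pairs contribute at most $(1+o(1))W^2$ to~\eqref{second}.

\emph{The other pairs.} For $|\rho|\ge\delta$ we enlarge $D$ to $S$ and average over $\J$. The unconditional densities satisfy
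\[
\int_SP=e^{N(\Gamma(u/H)/2+o(1))},\qquad
\frac{P(\x,\y)}{P(\x)P(\y)}=(1-\gamma^2)^{-N/2}\exp\frac{N\alpha\gamma(\rho-\gamma)}{1-\gamma^2}.
\]
The overlap of two uniform directions has density at most $\sqrt N(1-\rho^2)^{(N-3)/2}$. The mean contribution is therefore at most $\exp N[\Gamma(u/H)+\sup_{\delta\le|\rho|<1}\Psi+o(1)]$, where
\[
\Psi(\rho)=-\frac12\log\lambda+\frac{\alpha\gamma(\rho-\gamma)}{1-\gamma^2}.
\]
For $\rho>0$ we have $\Psi=-\frac12(1-\alpha/\Omega)\log\lambda$. By~\eqref{cond}, this is below a negative constant on $[\delta,1)$.

For $\rho<0$, replacing $\rho$ and $\gamma$ by their moduli can only increase $\Psi$. Moreover $|\gamma(\rho)|\le\gamma(|\rho|)$, and lowering $\gamma\ge0$ at fixed $\rho$ increases both $\lambda$ and $\Omega$. So $\Psi(\rho)\le\Psi(|\rho|)$. By Markov's inequality and~\eqref{W}, these pairs contribute $o(W^2)$ w.h.p.

We have shown that $\E[Z^2|\J]\le(1+o(1))W^2$. Chebyshev's inequality gives $Z\ge W/2$ w.h.p. Hence $\mathcal N(r)\ge Z\Delta\ge e^{N(L(u)/2-\eta+o(1))}$, and letting $\eta\to0$ proves (\textit{ii}).

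\section{Derivation of the two-time equation}

Our aim in this section is a closed equation for $q_N(t,s)=\x(t)^T\x(s)$. We assume only that $(\J,\x(0))$ is independent of $\h$ and that $|\x(0)|=r<R$. Put $q_N^0(t,s)=(e^{t\A}\x(0))^Te^{s\A}\x(0)$.

By (a), $N^{-1}\operatorname{Tr}(\J^T)^i\J^j\to\delta_{ij}$. Hence $N^{-1}\operatorname{Tr}e^{t\A^T}e^{s\A}$ converges to the Bessel kernel (cf.~\cite{CM})
\begin{equation}\label{K}
K(t,s)=e^{-\mu(t+s)}I_0(2\sqrt{ts})=e^{-\eps(t+s)}\sum_n\pi_n(t)\pi_n(s).
\end{equation}
We write $(K*w)(t,s)=\int_0^t\!\int_0^sK(t-a,s-b)\,w(a,b)\,db\,da$. Fix $T$ and $R'\in(r,R)$. Let $T_N$ be the smaller of $T$ and the exit time from the ball of radius $R'$. We claim that
\begin{equation}\label{closure}
\sup_{t,s\le T_N}\big|q_N-q_N^0-K*H(q_N)\big|\to0 .
\end{equation}

Let $\Pi$ be the projection onto this ball. Replacing $\h$ by $\h\circ\Pi$ in~\eqref{duhamel} changes nothing before $T_N$. The new field is w.h.p.\ bounded and Lipschitz, uniformly in $N$. The scheme
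\[
\x_j=e^{j\eta\A}\x(0)+\eta\sum_{i<j}e^{(j-i)\eta\A}\h(\y_i),\qquad\y_i=\Pi\x_i,
\]
therefore approximates the modified trajectory on $[0,T]$ to within $c'\eta$.

We analyse the scheme by successive Gaussian conditioning, as in~\cite{Bolthausen}. Write $\h(\x)=\bm G\Phi(\x)$, where $\Phi(\x)=(\sigma_k\x^{\otimes k})_{k\ge2}$ and $\bm G$ has independent Gaussian entries of variance $1/N$. Then $\langle\Phi(\x),\Phi(\y)\rangle=H(\x^T\y)$.

Apply the Gram--Schmidt procedure to $\Phi(\y_0),\Phi(\y_1),\dots$, choosing an arbitrary new unit vector at each degenerate step. This gives orthonormal vectors $\bm e_0,\bm e_1,\dots$, and we set $\bm g_j=\bm G\bm e_j$. Each $\bm e_j$ is determined by $\J,\x(0),\bm g_0,\dots,\bm g_{j-1}$ and is orthogonal to its predecessors. So the $\bm g_j$ are independent $\mathcal N(0,\bm 1_N/N)$ vectors, independent of $(\J,\x(0))$. Moreover
\[
\h(\y_j)=\sum_{i\le j}b_{ji}\bm g_i,\qquad\sum_ib_{ji}b_{ki}=H(\y_j^T\y_k),\qquad b_{ji}^2\le H(R'^2).
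\]

Let $\bm X$ be a matrix and $\bm v$ a vector, both of bounded norm and determined by $(\J,\x(0))$. Then $\bm g_i^T\bm X\bm g_l=\delta_{il}N^{-1}\operatorname{Tr}\bm X+o(1)$ and $\bm v^T\bm g_i=o(1)$. For fixed $\eta$ only finitely many such terms occur, and so
\[
\x_j^T\x_k=q_N^0(j\eta,k\eta)+\eta^2\sum_{i<j,\ l<k}K\big((j-i)\eta,(k-l)\eta\big)H(\y_i^T\y_l)+o(1).
\]
Letting $N\to\infty$ and then $\eta\to0$ proves~\eqref{closure}.

\emph{The limiting equation.} For continuous $q^0\ge0$ with $q^0(0,0)<R^2$, consider
\begin{equation}\label{volterra}
q=q^0+K*H(q).
\end{equation}
This Volterra equation has a unique continuous solution on $[0,T]^2$ for as long as the solution stays below $R^2$. It is the increasing limit of the Picard iterates started from zero. Call $q$ \emph{confined} if it exists for all times and $\sup q<R^2$. Otherwise it exceeds each level below $R^2$ in finite time.

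Induction on the iterates gives a comparison principle. If $\bar q\ge0$, $\sup\bar q<R^2$ and $\bar q\ge q^0+K*H(\bar q)$, then $q$ is confined and $q\le\bar q$. In particular $q$ increases with $q^0$ and with $K$.

Suppose that $\max_{[0,T]^2}q<R'^2$. Gronwall's inequality, applied to~\eqref{closure} and~\eqref{volterra}, gives two conclusions:
\begin{itemize}
\item If $q_N^0\to q^0$, then $q_N\to q$ uniformly.
\item If $|q_N^0|\le q^0$ w.h.p., then $|q_N|\le q+o(1)$ uniformly. Here we use $|H(w)|\le H(|w|)$.
\end{itemize}
Both hold at first on $[0,T_N]^2$. They force $T_N=T$ w.h.p., so they hold on $[0,T]^2$. Two consequences follow. In the first case, the displacement escapes if $q$ is not confined. In either case, it is absorbed if $q$ is confined and $q(t,t)\to0$, because the trajectory then enters the inner ball by a fixed time.

\section{Existence of a sharp threshold}

We now prove (\textit{iii}), except for the finiteness of $r_d$, which is shown in the next section. Let $\x(0)$ be independent of the couplings. By isotropy we may take it uniform on its sphere, and then $q_N^0\to q^0=r^2K$.

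With $K_0(t,s)=e^{-\mu(t+s)}$, the series~\eqref{K} gives $K=K_0+K_0*K$. Thus~\eqref{volterra} is equivalent to
\begin{equation}\label{volterra0}
q=r^2K_0+K_0*C(q).
\end{equation}
This is the integral form of~\eqref{goursat}, and it obeys the same comparison principle. For $r>r_d$ the solution is not confined, so the displacement escapes.

\emph{Decay below $r_d$.} Let $r<\tilde r<r_d$, let $q$ and $\tilde q$ be the corresponding solutions, and put $\vartheta=r^2/\tilde r^2<1$. Since $H(\vartheta\tilde q)\le\vartheta H(\tilde q)$, comparison gives $q\le\vartheta\tilde q$. As $H$ starts at order two or higher, it follows that $H(q)/q\le\vartheta H(\tilde q)/\tilde q$.

Suppose that $q\le\vartheta^n\tilde q+w_n$, where $w_n\ge0$ is bounded and tends to zero as $t+s\to\infty$. This is true for $n=1$ with $w_1=0$. Then $H(q)\le\vartheta^{n+1}H(\tilde q)+c'w_n$. Since $K*H(\tilde q)\le\tilde q$,
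\[
q\le\vartheta^{n+1}\tilde q+w_{n+1},\qquad w_{n+1}=r^2K+c'K*w_n .
\]
The function $w_{n+1}$ is again bounded and tends to zero, because $K\le e^{-\eps(t+s)}$. Hence $\limsup_{t\to\infty}q(t,t)\le\vartheta^n\sup\tilde q$ for every $n$. So $q(t,t)\to0$, and the displacement is absorbed.

\emph{The bound $r_d\ge r_e$.} We use a stationary mean-field solution, of the type found in~\cite{SCS}, as a barrier. Let $r<r_e$. Lowering $\mu$ increases $q$, so we may assume that $2\int_0^{r^2}C=\mu^2r^4$; this $\mu$ still exceeds $1$. Let $Q$ solve
\[
Q''=\mu^2Q-C(Q),\qquad Q(0)=r^2,\qquad Q'(0)=0 .
\]
Then $Q'^2=\mu^2Q^2-2\int_0^QC$. The right side is positive on $(0,r^2)$, with a double zero at $0$ and a simple zero at $r^2$. So $Q$ is even, $0<Q\le r^2$, and $|Q'|\le\mu Q$.

The function $U(t,s)=e^{\mu(t+s)}Q(t-s)$ satisfies $\partial_t\partial_sU=e^{\mu(t+s)}C(Q)$. On both axes $U\ge r^2=U(0,0)$. Integrating over $[0,t]\times[0,s]$ shows that $\bar q=Q(t-s)$ obeys $\bar q\ge r^2K_0+K_0*C(\bar q)$. Thus $q\le r^2$, and $r_d\ge r_e$.

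Finally, $C(u)<\mu^2u$ for $0<u<r_+^2$. Hence $2\int_0^{r_+^2}C<\mu^2r_+^4$, and $r_e>r_+$.

\section{Asymptotics for the resilience radii}

In this section we prove (\textit{iv}) and the rest of (\textit{v}). Constants now depend only on the $\sigma_k$ and on an upper bound for $\eps$. Put
\[
T=2+\frac1\eps,\qquad\omega(a)=a^{(1-p)/2},\qquad\Lambda=\int_1^T\omega(a)\,da .
\]
As $\eps\to0$, $\Lambda$ is of order $\eps^{-1/2}$, $\log(1/\eps)$ and $1$ for $p=2$, $p=3$ and $p\ge4$, respectively. So (\textit{iv}) is the statement $r_d^{2(p-1)}\asymp1/\Lambda$.

\emph{Lower bound on $r_d$.} Norms here refer to the variable $s$. We have $\int_0^\infty\pi_n=1$. Also $\max_n\pi_n(t)\le(1+t)^{-1/2}$, since the maximum equals $e^{-t}$ for $t\le1$ and is always at most $(2et)^{-1/2}$. By~\eqref{K},
\[
\|K(t,\cdot)\|_1\le e^{-\eps t},\qquad\|K(t,\cdot)\|_\infty\le(1+t)^{-1/2}e^{-\eps t}.
\]
Let $2r^2\le R_0^2$, and suppose that a Picard iterate $q$ obeys these two bounds multiplied by $2r^2$. Then
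\[
\|H(q(a,\cdot))\|_1\le\beta(2r^2)^p\omega(1+a)e^{-2\eps a},
\]
and $\|H(q(a,\cdot))\|_\infty$ obeys the same bound with an extra factor $(1+a)^{-1/2}$.

Let $\Lambda'=\int_0^\infty\omega(1+a)e^{-\eps a}da\le c'\Lambda$. Young's inequality gives
\[
\|K*H(q)(t,\cdot)\|_1\le\beta(2r^2)^p\Lambda'e^{-\eps t},\qquad
\|K*H(q)(t,\cdot)\|_\infty\le\sqrt2\,\beta(2r^2)^p\Lambda'\,\frac{e^{-\eps t}}{\sqrt{1+t}}.
\]
For the second bound we put the supremum norm on $K$ when $a\le t/2$, and on $H(q)$ when $a>t/2$. If $\sqrt2\,\beta(2r^2)^p\Lambda'\le r^2$, the next iterate obeys the same bounds as $q$. The solution is then confined, and so $r_d^{2(p-1)}\ge c/\Lambda$.

\emph{A necessary condition for confinement.} Let $\mathcal W_t=[t,t+\sqrt t]$ and $1\le t_0\le T/2$. Suppose that $q^0\ge0$, and that $\sqrt t\,q^0(t,s)\ge Y_0>0$ for $t_0\le t\le T$ and $s\in\mathcal W_t$. We show that if the solution of~\eqref{volterra} is confined, then
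\begin{equation}\label{necessary}
Y_0^{p-1}\,\Theta\le c',\qquad\Theta=\int_{t_0}^T\omega(a)\,da .
\end{equation}

From $I_0(w)\ge ce^w(1+w)^{-1/2}$ we obtain
\begin{equation}\label{Klower}
K(\tau,\tau')\ge c(1+\tau)^{-1/2}\qquad\text{for }0\le\tau\le T,\quad\tau'\ge0,\quad|\tau'-\tau|\le2\sqrt\tau,
\end{equation}
because there $(\sqrt\tau-\sqrt{\tau'})^2\le4$ and $\eps(\tau+\tau')$ is bounded.

Let $1\le a<t\le T$, $\tau=t-a$, and $s=t+\theta\sqrt t$ with $0\le\theta\le1$. Consider the points $b\in\mathcal W_a$ within distance $w=\min(\tau,\sqrt\tau,\sqrt a/2)$ of $a+\theta\sqrt a$. They fill an interval of length at least $w$. Since $0\le\sqrt t-\sqrt a\le\sqrt\tau$, they satisfy $s-b\ge0$ and $|s-b-\tau|\le2\sqrt\tau$. By~\eqref{Klower},
\[
\int_{\mathcal W_a\cap[0,s]}K(t-a,s-b)\,db\ge\frac{cw}{\sqrt{1+\tau}}\ge c\min(1,t-a)\sqrt{\frac at}.
\]
As $H(q)\ge\sigma_p^2q^p$, the function $Y(t)=\sqrt t\,\min_{s\in\mathcal W_t}q(t,s)$ satisfies
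\begin{equation}\label{Y}
Y(t)\ge Y_0+c_0\int_{t_0}^t\min(1,t-a)\,\omega(a)Y(a)^p\,da,\qquad t_0\le t\le T,
\end{equation}
for some constant $c_0>0$.

Put $\eta_j=2^{(1-p-j)/2}/8$. Starting from $t_0$, define $t_j'$ and $t_{j+1}$ by
\[
\int_{t_j}^{t_j'}\omega=\frac2{c_0\eta_j(2^jY_0)^{p-1}},\qquad t_{j+1}=t_j'+\eta_j .
\]
By~\eqref{Y} and induction, $Y\ge2^jY_0$ on $[t_j,T]$. The delays $\eta_j$ have total $\omega$-measure at most $4\eta_0\omega(t_0)\le\omega(t_0+1)/2\le\Theta/2$. The intervals $[t_j,t_j']$ have total $\omega$-measure at most $8/(c_0\eta_0Y_0^{p-1})$. If this were less than $\Theta/2$, all $t_j$ would lie below $T$ and $Y(T)$ would be infinite. This proves~\eqref{necessary}.

\emph{Upper bound on $r_d$.} For $q^0=r^2K$, the bound~\eqref{Klower} allows $t_0=1$ and $Y_0=cr^2$. So $r_d^{2(p-1)}\le c'/\Lambda$. This shows that $r_d$ is finite for every $\mu>1$, and completes the proofs of (\textit{iii}) and (\textit{iv}).

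\emph{Absorption of displacements tuned to $\J$.} By~\eqref{semigroup}, $|q_N^0|\le q^0:=B^2r^2e^{-\eps(t+s)/2}$ w.h.p. From~\eqref{K},
\[
\int_0^\infty\!\!\int_0^\infty K(t,s)\,e^{\eps(t+s)/2}\,dt\,ds=\frac1{(1+\eps/2)^2-1}\le\frac1\eps .
\]
Hence $K*H(2q^0)\le q^0$, provided that $2B^2r^2\le R_0^2$ and $\beta(2B^2r^2)^{p-1}\le\eps/2$. For small $\eps$, both conditions hold when $r\le c\,\eps^{p/(2p-2)}$. Then $q\le2q^0$ by comparison, and the displacement is absorbed.

\emph{An escaping displacement.} Let $n=\lceil6T\rceil$, and let $\bm g$ be an independent $\mathcal N(0,\bm1_N/N)$ vector. Take
\[
\x(0)=r\,\frac{\bm v}{|\bm v|},\qquad\bm v=\sum_{k=0}^n(\J^T)^k\bm g .
\]
By (a), $|\bm v|^2\to n+1$, and $q_N^0$ converges to
\[
q^0(t,s)=\frac{r^2e^{-\eps(t+s)}}{n+1}\sum_{i,j\ge0}\pi_i(t)\pi_j(s)\sum_{k,l=0}^nm_{kijl},
\]
where $m_{kijl}\ge0$ is the trace of $\mathsf c^k\mathsf c^{*i}\mathsf c^j\mathsf c^{*l}$.

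If $k+j=i+l$, then $m_{kijl}\ge1+\min(k,i,j,l)$. To see this, arrange the four blocks on a circle. Place $\iota$, $i-\iota$, $j-i+\iota$ and $k-\iota$ nested pairs across the four consecutive junctions. Each integer $\iota$ with $\max(0,i-j)\le\iota\le\min(i,k)$ gives a different noncrossing pairing.

Let $\eps$ be small, $T/2\le t\le T$ and $s\in\mathcal W_t$. The Poisson weights give mass at least $1/2$ to the pairs $i,j\in[T/4,2T]$. For such a pair and any integer $k\in[2T,4T]$, the index $l=k+j-i$ lies in $[T/4,6T]$. So the sum over $k,l$ is at least $cT^2$, and $q^0(t,s)\ge cr^2T$.

We apply~\eqref{necessary} with $t_0=T/2$, $Y_0=cr^2T^{3/2}$ and $\Theta\ge cT^{(3-p)/2}$. Confinement requires $r^{2(p-1)}T^p\le c'$. After enlarging $c'$, this displacement therefore escapes whenever $r\ge c'\eps^{p/(2p-2)}$. This completes the proof of (\textit{v}).

\end{document}
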